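\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title{Johnson Type Bounds on Constant Dimension Codes from a Single Count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Johnson type bound II of Xia and Fu is usually proved by passing
repeatedly to a code in a smaller space. We prove it directly, by counting the
codewords through a subspace, and construct no auxiliary code. The same count
gives the Wang-Xing-Safavi-Naini bound with its case of equality, the Johnson
type bound I, and the recursive form of bound II. For the last two our
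arguments are the known ones. Finally, we show that a code attains the Johnson
type bound II if and only if it is a Steiner structure.
\end{abstract}

{\bf keywords:}\quad Constant dimension codes, Johnson bounds, Steiner
structures, double counting.

\section{Introduction}

Fix a prime power $q$ and a vector space $W$ of dimension $n$ over
$\mathbb{F}_q$. The \emph{dimension distance} of two subspaces is
\begin{align}
d(X,Y)&=\dim X+\dim Y-2\dim(X\cap Y)\label{d1}\\
&=2\dim(X+Y)-\dim X-\dim Y.\label{d2}
\end{align}
An $(n,M,\ge2\delta,l)_q$ \emph{constant dimension code} consists of $M\ge1$
subspaces of dimension $l$, any two of which have distance at least $2\delta$.
The largest possible $M$ is written $A_q[n,2\delta,l]$; it equals $1$ when
$\delta>l$. From now on $1\le\delta\le l\le n$, and we put
$$t=l-\delta+1,\qquad
c_i=\frac{q^n-q^i}{q^l-q^i}=\frac{q^{n-i}-1}{q^{l-i}-1}\quad(0\le i<t).$$

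Koetter and Kschischang \cite{kk} used these codes for error correction in
random network coding. In the language of authentication codes, Wang, Xing and
Safavi-Naini \cite{wxs} had already proved
\begin{equation}\label{wxs}
A_q[n,2\delta,l]\le c_0c_1\cdots c_{t-1}=\gb{n}{t}\Big/\gb{l}{t},
\end{equation}
where the brackets are Gaussian binomial coefficients. The main result of Xia
and Fu \cite[Cor.~3]{xf}, their \emph{Johnson type bound II}, allows rounding
after every factor:
\begin{equation}\label{j2}
A_q[n,2\delta,l]\le
\bigl\lfloor c_0\bigl\lfloor c_1\bigl\lfloor\cdots
\lfloor c_{t-1}\rfloor\cdots\bigr\rfloor\bigr\rfloor\bigr\rfloor .
\end{equation}
They deduced it from the recursive form \cite[Th.~3]{xf}
\begin{equation}\label{rec}
A_q[n,2\delta,l]\le
\left\lfloor\frac{q^n-1}{q^l-1}\,A_q[n-1,2\delta,l-1]\right\rfloor .
\end{equation}
Both inequalities were also obtained by Etzion and Vardy \cite{ev}, and their
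analogues for sets are due to Johnson \cite{j} and Sch\"onheim \cite{s}. The
simplest proof we know is that of Etzion, Kurz, Otal and \"Ozbudak
\cite[Prop.~9]{ekoo}. It counts incidences between points and codewords, turns
the codewords through a point into a code in the quotient space to get
(\ref{rec}), and iterates to get (\ref{j2}).

In this paper we show that the count alone proves (\ref{j2}). The code and the
ambient space stay fixed, so there is no quotient or complement to form and no
new minimum distance to check. The saving is modest, since the known proof is
already short, and it has a definite limit. The inequality (\ref{rec}) mentions
a smaller code in its statement. We prove it in full, but with the quotient
step of \cite{ekoo}, and we have not found a simpler proof of that form.

Section 2 gives the count and applies it to Steiner structures. Section 3
treats the Johnson type bound I. Section 4 proves (\ref{j2}) and (\ref{rec})
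and determines the codes that attain (\ref{j2}). No proof relies on a cited
result.

\section{Steiner Structures}

In this section we state the counting identity, and then read off from it the
bound (\ref{wxs}) together with its case of equality.

Let $\mathcal C$ be an $(n,M,\ge2\delta,l)_q$ code. For a subspace $U$ of $W$,
let $r(U)$ be the number of codewords containing $U$. By (\ref{d1}), distinct
codewords meet in dimension less than $t$. Hence
\begin{equation}\label{ends}
r(\{0\})=M,\qquad r(T)\le1\quad\text{whenever }\dim T=t.
\end{equation}

\begin{Definition}
The code $\mathcal C$ is a \emph{Steiner structure} $S[t,l,n]_q$ if $r(T)=1$
for every subspace $T$ of dimension $t$.
\end{Definition}

The following count is the standard one for showing that a $t$-design is also
a $(t-1)$-design; see \cite{z} for a version in matroids. It holds without any
design property.

\begin{Proposition}\label{count}
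If $\dim U=i<t$, then $r(U)$ is $c_i$ times the average of $r(U+\spn v)$ over
the $q^n-q^i$ vectors $v\notin U$. That is,
\begin{equation}\label{id}
(q^l-q^i)\,r(U)=\sum_{v\in W\setminus U}r(U+\spn v).
\end{equation}
\end{Proposition}
\begin{proof}
Both sides count the pairs $(X,v)$ with $U\subseteq X\in\mathcal C$ and
$v\in X\setminus U$.
\end{proof}

\begin{Theorem}[{\cite{wxs}, \cite[Th.~1]{xf}}]\label{steiner}
We have $M\le c_0c_1\cdots c_{t-1}$, with equality exactly when $\mathcal C$ is
an $S[t,l,n]_q$.
\end{Theorem}
\begin{proof}
By $t$ applications of Proposition \ref{count}, $M/(c_0\cdots c_{t-1})$ is the
average of $r(\spn{v_1,\dots,v_t})$ over all linearly independent $t$-tuples.
Each term is at most $1$, and each $t$-dimensional subspace occurs.
\end{proof}

\section{Johnson Type Bound I}

Xia and Fu obtained their first bound by quoting Johnson's bound for binary
constant weight codes. For completeness we apply Johnson's second moment
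argument \cite{j} directly. Heinlein and Kurz \cite[Prop.~1]{hk} showed that,
trivial cases apart, the hypothesis below holds only when
$\delta=\min\{l,n-l\}$.

\begin{Theorem}[{Johnson type bound I \cite[Th.~2]{xf}}]
Put $N=q^n-1$, $w=q^l-1$ and $\lambda=q^{l-\delta}-1$. If $w^2>N\lambda$, then
$$A_q[n,2\delta,l]\le\left\lfloor\frac{N(w-\lambda)}{w^2-N\lambda}\right\rfloor.$$
\end{Theorem}
\begin{proof}
By (\ref{id}) with $U=\{0\}$ and the Cauchy--Schwarz inequality,
$$(Mw)^2\le N\sum_{v\ne0}r(\spn v)^2
=N\sum_{X,Y\in\mathcal C}(|X\cap Y|-1)\le NM\bigl(w+(M-1)\lambda\bigr).$$
Dividing by $M$ gives $M(w^2-N\lambda)\le N(w-\lambda)$.
\end{proof}

\section{Johnson Type Bound II}

In this section we first prove the main bound, using only (\ref{ends}) and
Proposition \ref{count}. We then obtain its recursive form and settle the case
of equality.

Let $m_i$ be the largest value of $r(U)$ over the subspaces $U$ of dimension
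$i$.

\begin{Theorem}[Johnson type bound II]\label{main}
$$A_q[n,2\delta,l]\le
\left\lfloor\frac{q^n-1}{q^l-1}\left\lfloor\frac{q^{n-1}-1}{q^{l-1}-1}
\left\lfloor\cdots\left\lfloor\frac{q^{n-l+\delta}-1}{q^\delta-1}\right\rfloor
\cdots\right\rfloor\right\rfloor\right\rfloor.$$
\end{Theorem}
\begin{proof}
An average is at most the maximum, and $m_i$ is an integer. So Proposition
\ref{count} gives
\begin{equation}\label{step}
m_i\le\lfloor c_i\,m_{i+1}\rfloor\qquad(0\le i<t).
\end{equation}
Chain these inequalities, using $m_0=M$ and $m_t\le1$ from (\ref{ends}).
\end{proof}

\begin{Corollary}\label{cor}
The inequality {\rm(\ref{rec})} holds.
\end{Corollary}
\begin{proof}
For $v\ne0$, let $\mathcal C_v=\{X/\spn v: v\in X\in\mathcal C\}$. Factoring
out $\spn v$ lowers each of the three dimensions in (\ref{d2}) by one, so it
preserves distances. Thus $\mathcal C_v$ is an
$(n-1,r(\spn v),\ge2\delta,l-1)_q$ code unless it is empty, and
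$m_1\le A_q[n-1,2\delta,l-1]$. Now take $i=0$ in (\ref{step}).
\end{proof}

\begin{Remark}
The arXiv version of \cite{xf} uses $\{x\in X:xv^T=0\}$ in place of
$X/\spn v$. This space need not have dimension $l-1$: for $q=2$,
$X=\spn{1100,0011}$ and $v=1100$, it is all of $X$. The quotient avoids this
difficulty, and Theorem \ref{main} needs neither construction.
\end{Remark}

Xia and Fu closed their paper by asking for more codes that attain their
bounds. For (\ref{j2}), the next theorem shows that the rounding produces no
new examples. We have not found this statement in the literature for general
$t$. The case $t=1$ is known (see \cite{df,ev}), and we prove it by the usual
divisibility argument, which is developed much further in \cite{kku}. The
inductive step is in the spirit of Hanani's treatment of the uncovered pairs of
a packing \cite{h}.

\begin{Theorem}\label{equal}
The size of $\mathcal C$ equals the right side of {\rm(\ref{j2})} if and only
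if $\mathcal C$ is an $S[t,l,n]_q$.
\end{Theorem}
\begin{proof}
Put $J_t=1$ and $J_i=\lfloor c_iJ_{i+1}\rfloor$ for $i<t$. By (\ref{step}),
$m_i\le J_i$. In particular $M\le J_0\le c_0\cdots c_{t-1}$, so a Steiner
structure has $M=J_0$ by Theorem \ref{steiner}. For the converse, assume
$M=J_0$ and use induction on $t$.

Let $t=1$, so that distinct codewords meet only in $0$. The set $E$ of nonzero
vectors lying in no codeword has as its size the remainder of $q^n-1$ modulo
$q^l-1$. This is $q^s-1$, where $s$ is the remainder of $n$ modulo $l$, so
$|E|<q^{l-1}$. If $E$ is nonempty, choose a linear form $f$ that takes the
value $1$ somewhere on $E$. The set $f^{-1}(1)$ has $q^{n-1}$ elements and
meets each codeword in $0$ or $q^{l-1}$ of them. Hence $|E\cap f^{-1}(1)|$ is a
positive multiple of $q^{l-1}$, which is impossible. So $E$ is empty, as
required.

Let $t\ge2$, and now put $E=\{v\ne0:r(\spn v)<J_1\}$. By (\ref{id}) and the
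definition of $J_0$,
\begin{equation}\label{small}
|E|\le\sum_{v\ne0}\bigl(J_1-r(\spn v)\bigr)=(q^n-1)J_1-(q^l-1)J_0<q^l-1.
\end{equation}
For nonzero $v\notin E$, the code $\mathcal C_v$ has size $J_1$, which is the
bound (\ref{j2}) for its parameters. By induction it is an
$S[t-1,l-1,n-1]_q$, so every $t$-dimensional subspace through $v$ lies in a
codeword. Call a $t$-dimensional subspace \emph{uncovered} if it lies in no
codeword. We have shown that all uncovered subspaces lie in $E\cup\{0\}$.

For $\dim U=t-1$, let $h(U)$ be the number of $v\notin U$ for which $U+\spn v$
is uncovered. By (\ref{ends}) and (\ref{id}),
$$h(U)=(q^l-q^{t-1})\bigl(c_{t-1}-r(U)\bigr).$$
By (\ref{small}), some nonzero vector lies outside $E$. Any $U$ containing it
has $h(U)=0$, so $c_{t-1}$ is an integer. Suppose that an uncovered subspace
exists, and choose $U$ inside it. Then $h(U)>0$, and therefore
$h(U)\ge q^l-q^{t-1}$. The vectors counted by $h(U)$ and the $q^{t-1}-1$
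nonzero vectors of $U$ all belong to $E$. This gives $|E|\ge q^l-1$, contrary
to (\ref{small}).
\end{proof}

\section{Concluding Remarks}

The Wang-Xing-Safavi-Naini bound and the Johnson type bound II both come from
iterating (\ref{id}) within one code, the first by taking averages and the
second by taking maxima. A smaller code is needed for the recursive form, but
not for either of these bounds. By Theorem \ref{equal}, finding codes that
attain (\ref{j2}) is the same problem as finding Steiner structures, such as
the $S[2,3,13]_2$ of \cite{beovw}. For all parameters at which no Steiner
structure exists, (\ref{j2}) is strict. Sharper bounds for many of them are
given in \cite{kku}.

\end{document}
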